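\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{example}[claim]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of binding in curved polymer chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
\noindent {\small We give an elementary proof of Exner's theorem that
a bent, asymptotically straight chain of identical point interactions
in $\R^d,\, d=2,3$, has an isolated eigenvalue below the threshold of
the straight chain. The proof looks only at the signs of the row sums
of Krein's matrix, and it needs no rate at which the chain
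straightens. An example shows that slowly straightening chains can
have infinitely many bound states.}
\end{quote}


\section{Introduction}

Bending a quantum waveguide can trap the particle which it is meant to
carry. For channels with hard walls this goes back to \cite{ES, GJ}.
Exner \cite{E1} showed that the effect survives when the channel is
merely a ``polymer'', a chain of equal point interactions with equal
distances between neighbors.

His proof treats the matrix $\Gamma$ of Krein's resolvent formula as a
perturbation of the one for a straight chain. The latter is
diagonalized by Fourier series and Poisson summation, and a trial
vector is estimated in the Fourier representation. The perturbation is
then shown to be Hilbert--Schmidt, which requires the chain to
straighten fast enough. Finally, an eigenvalue of $\Gamma$ is followed
as a function of the energy until it crosses zero. The same scheme is
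used for leaky curves in \cite{EI, EK}. More recent papers on arrays
of potential wells \cite{E2} and on periodic curves \cite{E3} estimate
the trial function in the configuration space and control the
essential spectrum by Neumann bracketing, keeping the crossing
argument. Bracketing is also used for star-shaped polymers in
\cite{EN}, where the existence of a bound state is taken from
\cite{E1}. We know of no other proof for the polymer itself.

In this letter we replace these steps by one identity: the quadratic
form of $\Gamma$ is a sum of squared differences plus a potential, and
the potential is the sequence of row sums of $\Gamma$. Below the
threshold only finitely many row sums are negative, so the spectrum
there is discrete. At the threshold none is positive and at least one
is negative, so a tent function produces a bound state. No Fourier
analysis, compactness estimate, bracketing, or continuity of
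eigenvalues is needed. The only result on point interactions which we
quote is Krein's formula at a single energy.

The observation that bending shortens distances, and so increases the
Green's function, is Exner's. The tools are classical.
Lemma~\ref{count} is a case of the counting principle of extension
theory, cf.~\cite{DM}, and (\ref{form}) is the familiar quadratic form
of point interactions, cf.~\cite{Te}; we include the proofs. The
identity (\ref{key}) is the simplest ground-state representation,
cf.~\cite{FS}, and a related rearrangement serves in \cite{E3} to
estimate a cut-off error. Row sums have been used, through
Gershgorin's theorem, to bound the ground state of finitely many point
interactions from below \cite{ET}.


\section{Formulation of the problem} \label{formul}

A \emph{chain} is a sequence $Y=\{y_j\}_{j\in\Z}$ in $\R^d,\, d=2,3$,
with $|y_{j+1}-y_j|=\ell>0$ for all $j$. Thus
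\begin{equation} \label{chord}
|y_j-y_k|\le \ell\,|j-k|\,,
\end{equation}
and $Y$ is \emph{straight} if equality holds for all $j,k$. The
hypotheses of \cite{E1} are:
\begin{description}
\item{\em (a1)} $|y_j-y_k|\ge c_1\ell\,|j-k|$ for some $c_1\in(0,1)$
and all $j,k$;
\item{\em (a2)} for some $c_2,\mu>0$ and $\omega\in(0,1)$, all nonzero
$j\ne k$ with $\omega<j/k<\omega^{-1}$ satisfy\footnote{The factor
$\ell$ is missing from the denominator in the arXiv version of
\cite{E1}, whose numbering we follow. The condition is applied there,
in the proof of Lemma~4.3, in the form given here.}
$$ 1-\frac{|y_j-y_k|}{\ell\,|j-k|} \le
c_2\left[1+|j+k|^{2\mu}\right]^{-1/2}. $$
\end{description}
The Hilbert--Schmidt estimate of \cite{E1} requires $\mu>\frac12$. We
allow any $\mu>0$, and in fact use only the following consequence of
{\em (a2)}, obtained by putting $k=j+n$:
\begin{description}
\item{\em (a2$'$)} $|y_{j+n}-y_j|\to\ell\,|n|$ as $|j|\to\infty$, for
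each fixed $n\in\Z$.
\end{description}
It says just that the angle between consecutive edges tends to zero.

For $\kappa>0$ the free resolvent $R_\kappa=(-\Delta+\kappa^2)^{-1}$
has the kernel $G_\kappa(|x-x'|)$. The function $G_\kappa$ and its
regularized value $\xi_\kappa$ at the origin are
\begin{align*}
G_\kappa(r)&=\frac{1}{2\pi}K_0(\kappa r)\,, &
\xi_\kappa&=-\frac{1}{2\pi}\Big(\ln\frac{\kappa}{2}+\gamma\Big) &
&\text{for } d=2\,,\\
G_\kappa(r)&=\frac{\e^{-\kappa r}}{4\pi r}\,, &
\xi_\kappa&=-\frac{\kappa}{4\pi} & &\text{for } d=3\,,
\end{align*}
where $\gamma$ is Euler's constant. Note that $G_\kappa(r)$ is
positive, strictly decreasing in both $r$ and $\kappa$, and
exponentially small for large $r$, and that
$G_\nu(r)-G_\kappa(r)\to\xi_\nu-\xi_\kappa$ as $r\to0$. Given
$\alpha\in\R$, Krein's matrix is
$$ [\Gamma_\kappa]_{jj}=\alpha-\xi_\kappa\,,\qquad
[\Gamma_\kappa]_{jk}=-G_\kappa(|y_j-y_k|) \quad\text{for } j\ne k\,. $$
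By {\em (a1)} its entries decay exponentially in $|j-k|$, so it is a
bounded self-adjoint operator on $\ell^2(\Z)$. The balls of radius
$c_1\ell/2$ around the points $y_j$ are disjoint, so by Sobolev's
embedding the map $\tau u:=\{u(y_j)\}$ is bounded from $W^{2,2}(\R^d)$
to $\ell^2(\Z)$. We put $T_\kappa:=(\tau R_\kappa)^*$, that is,
$T_\kappa f=\sum_j f_j\, G_\kappa(|\cdot-y_j|)$.

Let $H=H_{\alpha,Y}$ be the Hamiltonian with a point interaction of
strength $\alpha$ at each point of $Y$. By its construction
\cite[Secs.~III.1.1, III.4]{AGHH}, it is self-adjoint in $L^2(\R^d)$,
and for large $\nu>0$ the operator $\Gamma_\nu$ has a bounded inverse
and
\begin{equation} \label{krein}
(H+\nu^2)^{-1}=R_\nu+T_\nu\Gamma_\nu^{-1}T_\nu^*\,.
\end{equation}
As in \cite{E1}, we denote by $E_d^{\alpha,\ell}$ the bottom of the
spectrum for the straight chain.

For a self-adjoint $A$, let $N(A)$ be the dimension of its spectral
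subspace for $(-\infty,0)$. By the spectral theorem, this is the
supremum of the dimensions of \emph{negative subspaces}, meaning
finite-dimensional subspaces of $D(A)$ on which $(\psi,A\psi)<0$ for
$\psi\ne0$.

\begin{lemma} \label{count}
Under (a1), $N(H+\kappa^2)=N(\Gamma_\kappa)$ for every $\kappa>0$.
\end{lemma}
{\sl Proof:} We claim that $D(H)$ consists of the functions
\begin{equation} \label{dom}
\psi=u+T_\kappa f\,,\qquad u\in W^{2,2}(\R^d)\,,\quad
f\in\ell^2(\Z)\,,\quad \tau u=\Gamma_\kappa f\,,
\end{equation}
and that $(H+\kappa^2)\psi=(-\Delta+\kappa^2)u$. For $\kappa=\nu$ this
is (\ref{krein}) applied to $(-\Delta+\nu^2)u$, which also shows that
$f$ is a linear function of $\psi$. For any other $\kappa$ we have
$$ h:=(T_\nu-T_\kappa)f=(\kappa^2-\nu^2)R_\kappa T_\nu f\in
W^{2,2}(\R^d)\,,\qquad \tau h=(\Gamma_\kappa-\Gamma_\nu)f\,. $$
The first relation is the resolvent identity. The second is read off
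from the kernels for finitely supported $f$ and extends by continuity.
Replacing $u$ by $u+h$ thus turns the claim for $\nu$ into the claim
for $\kappa$, with the same $f$. Since
$(T_\kappa f,(-\Delta+\kappa^2)u)=(f,\tau u)$, we obtain
\begin{equation} \label{form}
(\psi,(H+\kappa^2)\psi)=\|\nabla u\|^2+\kappa^2\|u\|^2
+(f,\Gamma_\kappa f)\,.
\end{equation}
Hence $\psi\mapsto f$ maps any negative subspace of $H+\kappa^2$
injectively onto a negative subspace of $\Gamma_\kappa$.

Conversely, a point has zero capacity for $d\ge2$: given
$\varepsilon>0$, there is a smooth $\chi$ supported in $|x|<c_1\ell/2$
with $\chi(0)=1$ and
$\|\nabla\chi\|^2+\kappa^2\|\chi\|^2<\varepsilon$. For
$f\in\ell^2(\Z)$ the function
$u=\sum_j(\Gamma_\kappa f)_j\,\chi(\cdot-y_j)$ is admissible in
(\ref{dom}), and (\ref{form}) is then at most
$\varepsilon\|\Gamma_\kappa f\|^2+(f,\Gamma_\kappa f)$. For small
$\varepsilon$ this linear map $f\mapsto\psi$ takes a given negative
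subspace of $\Gamma_\kappa$ injectively onto one of $H+\kappa^2$.
\quad\QED


\section{The essential spectrum} \label{ess-sec}

Consider the row sums of $\Gamma_\kappa$,
\begin{equation} \label{rows}
w_j(\kappa):=\alpha-\xi_\kappa-\sum_{n\ne0}G_\kappa(|y_{j+n}-y_j|)\,.
\end{equation}
Expanding the squares, one verifies for $f\in\ell^2(\Z)$ the identity
\begin{equation} \label{key}
(f,\Gamma_\kappa f)=\sum_{j<k}G_\kappa(|y_j-y_k|)\,|f_j-f_k|^2
+\sum_j w_j(\kappa)\,|f_j|^2\,,
\end{equation}
in which all sums converge absolutely. For the straight chain every
row sum equals
$$ m(\kappa):=\alpha-\xi_\kappa-2\sum_{n\ge1}G_\kappa(n\ell)\,. $$
This function is continuous and strictly increasing. It tends to
$+\infty$ as $\kappa\to\infty$ and to $-\infty$ as $\kappa\to0$, for
$d=3$ because the harmonic series diverges. Let $\kappa_0$ be its only
zero. We shall see in the next section that
$-\kappa_0^2=E_d^{\alpha,\ell}$.

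\begin{proposition} \label{essent}
Under (a1) and (a2$'$), any spectrum of $H$ below $-\kappa_0^2$
consists of isolated eigenvalues of finite multiplicity. If $Y$ is
straight, there is none.
\end{proposition}
{\sl Proof:} By (\ref{key}), $(f,\Gamma_\kappa f)\ge0$ if $f$ vanishes
wherever the row sum is negative. Hence Lemma~\ref{count} gives
$$ N(H+\kappa^2)\le\#\{j:\: w_j(\kappa)<0\}\,. $$
For the straight chain and $\kappa=\kappa_0$ the right-hand side is
zero. In general, the terms of the series (\ref{rows}) are dominated
by $G_\kappa(c_1\ell|n|)$, so {\em (a2$'$)} yields
$w_j(\kappa)\to m(\kappa)$ as $|j|\to\infty$. For each
$\kappa>\kappa_0$ the limit is positive, and therefore
$N(H+\kappa^2)$ is finite. \quad\QED


\section{Curvature-induced discrete spectrum} \label{disc-sec}

Since {\em (a2)} implies {\em (a2$'$)}, the following statement
contains Theorem~4.1 of \cite{E1}.

\begin{theorem} \label{main}
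Let $Y$ be a chain in $\R^d,\, d=2,3$, which satisfies (a1) and
(a2$'$) and is not straight. Then for every $\alpha\in\R$ the operator
$H_{\alpha,Y}$ has an isolated eigenvalue of finite multiplicity below
$E_d^{\alpha,\ell}$.
\end{theorem}
{\sl Proof:} Take first any chain satisfying {\em (a1)}. By the
triangle inequality in $\ell^2(\Z)$ we have
$\sum_j|f_{j+n}-f_j|^2\le n^2\sum_j|f_{j+1}-f_j|^2$, so (\ref{key})
gives
\begin{equation} \label{upper}
(f,\Gamma_\kappa f)\le C_\kappa\sum_j|f_{j+1}-f_j|^2
+\sum_j w_j(\kappa)\,|f_j|^2
\end{equation}
with $C_\kappa:=\sum_{n\ge1}n^2G_\kappa(c_1\ell n)<\infty$. Let
$\kappa\le\kappa_0$. Since $G_\kappa$ is decreasing, (\ref{chord})
implies
\begin{equation} \label{sign}
w_j(\kappa)\le m(\kappa)\le0\qquad\text{for all } j\,.
\end{equation}
For the tent $f_j=\max\{0,\,1-|j-i|/L\}$, with $i\in\Z$ and an integer
$L\ge1$, we therefore get
$$ (f,\Gamma_\kappa f)\le\frac{2C_\kappa}{L}+w_i(\kappa)\,. $$
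Taking $L$ large and using Lemma~\ref{count}, we conclude that
\emph{$H$ has spectrum below $-\kappa^2$ as soon as a single row sum
$w_i(\kappa)$ is negative}.

For the straight chain this happens for every $\kappa<\kappa_0$.
Together with Proposition~\ref{essent}, this shows that
$E_d^{\alpha,\ell}=-\kappa_0^2$.

For the chain of the theorem, $|y_i-y_k|<\ell\,|i-k|$ holds for some
$i,k$, and so $w_i(\kappa_0)<m(\kappa_0)=0$. Thus $H$ has spectrum
below $-\kappa_0^2$, and by Proposition~\ref{essent} that spectrum
consists of isolated eigenvalues of finite multiplicity. \quad\QED


\section{Concluding remarks}

The proof is complete at this point, but the estimate (\ref{upper})
also says something about the number of bound states. Suppose that
\begin{equation} \label{slow}
L^2\max_{0<j<L}w_j(\kappa)\to-\infty\qquad\text{as}\quad L\to\infty\,.
\end{equation}
Fix $p$, take $L>p$, and consider the vectors $f_j=\sin(\pi qj/L)$,
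$q=1,\dots,p$, extended by zero outside $0<j<L$. They are eigenvectors
of the discrete Dirichlet Laplacian on this interval, with the
eigenvalues $4\sin^2(\pi q/2L)$, so
$\sum_j|f_{j+1}-f_j|^2\le(\pi p/L)^2\|f\|^2$ holds on their span. By
(\ref{upper}) the span is a negative subspace for large $L$. Hence
(\ref{slow}) implies $N(H+\kappa^2)=\infty$.

In view of (\ref{sign}) this applies to every $\kappa<\kappa_0$. Under
{\em (a1)} and {\em (a2$'$)} we thus have
$\inf\sigma_\mathrm{ess}(H)=E_d^{\alpha,\ell}$. Condition (\ref{slow})
can hold at $\kappa_0$ as well, which complements the chains with
arbitrarily many bound states described in \cite[Example~5.1]{E1}.

\begin{example}
{\rm Fix $s\in(0,1)$ and consider the planar zigzag, in $\R^2$ or
$\R^3$, given by
$$ y_{j+1}-y_j=\ell\,(\cos\theta_j,\sin\theta_j)\,,\qquad
\theta_j=(-1)^j(1+|j|)^{-s}\,. $$
Projection onto the first axis gives
$|y_k-y_j|\ge\ell\sum_{j\le i<k}\cos\theta_i$ for $j<k$. Hence
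{\em (a1)} holds with $c_1=\cos1$, and {\em (a2)} holds with $\mu=2s$.
On the other hand, the angles alternate in sign, so
$|y_{j+2}-y_j|\le2\ell\cos(\theta_j/2)$. As $G'_{\kappa_0}<0$, there
is a $c>0$ such that
$$ w_j(\kappa_0)\le G_{\kappa_0}(2\ell)-G_{\kappa_0}(|y_{j+2}-y_j|)
\le-c\,(1+|j|)^{-2s}\,. $$
This gives (\ref{slow}) at $\kappa_0$, so for every $\alpha$ there are
infinitely many eigenvalues below $E_d^{\alpha,\ell}$. The last
inequality also shows that for $s\le\frac14$ the difference between
$\Gamma_{\kappa_0}$ and its straight counterpart is not
Hilbert--Schmidt.}
\end{example}

Finally, for $d=3$ the series defining $m$ is that of a logarithm, and
$m(\kappa_0)=0$ becomes $2\sinh(\kappa_0\ell/2)=\e^{-2\pi\alpha\ell}$.
This recovers the known threshold of the straight polymer
\cite[Sec.~III.1.5]{AGHH}. The band structure above the threshold,
discussed in \cite[Sec.~3]{E1}, plays no role in the argument.


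\end{document}
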